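\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Signs Suffice for Counting Distinct Elements\\ in Private Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of privately tracking the number of distinct items in a stream of $T$ insertions and deletions. Aamand, Chen, and Silwal (ICLR '26) proved that polylogarithmic multiplicative and additive error is achievable, using one algorithm for strict turnstile streams and another for general ones. We give a simpler proof of both results. Our estimator looks only at signs: the noisy count of an empty bucket is positive half of the time, and that of a crowded bucket is positive most of the time. No noise threshold, tail bound on the noise, or Littlewood--Offord inequality is needed. The bounds also improve. The multiplicative error drops from $O(\log^2 T)$ to $O(\log^{1.5} T)$ for strict streams. For general streams it drops from $O(\log^{10} T)$ to $O(\log^3 T)$, and the space drops from polynomial to polylogarithmic.
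\end{abstract}

\section{Introduction}

In the continual release model of differential privacy (DP)~\cite{DNPR10,CSS11}, an algorithm publishes a statistic after every update to its data, and the whole sequence of answers must be private. A basic statistic to track is the number of distinct elements. Once deletions are allowed, this is hard to do accurately: purely additive error must grow roughly like $T^{1/4}$ or faster on streams of length $T$~\cite{JKRSS23}.

Aamand, Chen, and Silwal~\cite{ACS26} showed that this barrier disappears if one also accepts a polylogarithmic multiplicative error. Their algorithms hash the items into buckets and keep a private counter for each bucket. They then choose a threshold which, with high probability, exceeds the noise of every counter at every time, so that a counter above the threshold certifies that its bucket is occupied.

The point of this paper is that \textbf{no bucket needs to be certified}. The noise is symmetric, so the sign of an empty bucket's counter is a fair coin however large the noise is. It is enough to find the sampling rate at which the signs stop looking like fair coins.

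\subsection{Our Results}\label{sec:results}

A stream consists of updates $(a_1,s_1),\ldots,(a_T,s_T)\in[n]\times\{-1,0,1\}$. The frequency of item $a$ at time $t$ is $x_t[a]=\sum_{u\le t:\,a_u=a}s_u$, and $D_t$ is the number of items with $x_t[a]\ne0$. A stream is \emph{strict turnstile} if no frequency is ever negative. A \emph{general turnstile} stream has no such restriction. We measure error as in~\cite{ACS26}.

\begin{definition}[Mixed Error]\label{def:err}
Estimates $\hat D_1,\ldots,\hat D_T$ have error $(\alpha,\beta)$ if
\[
D_t/p-r\le \hat D_t\le qD_t+s\qquad\text{for all } t\in[T],
\]
for some $p,q\ge1$ and $r,s\ge0$ with $pq=\alpha$ and $r+s=\beta$.
\end{definition}

\begin{theorem}[Consequence of Theorems~\ref{thm:strict} and~\ref{thm:general}]\label{thm:intro}
For $\eps,\delta\in(0,1)$, the number of distinct elements can be released continually under event-level $(\eps,\delta)$-DP, in $O(\log n\cdot\log^2T)$ words of space, with error $(\alpha,1)$ with probability $1-1/\poly(T)$. Here
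\[
\alpha=O\bigg(\frac{\log^{1.5}T\,\sqrt{\ln(e/\delta)}}{\eps}\bigg)\ \text{ for strict streams,}\qquad
\alpha=O\bigg(\frac{\log^{3}T\,\ln(e/\delta)}{\eps^2}\bigg)\ \text{ for general streams.}
\]
\end{theorem}

The main theorem of~\cite{ACS26} gives $\alpha,\beta=\polylog(T,1/\delta)/\eps$ in $\polylog(n,T)$ space. It summarizes two formal results on $\rho$-zero-concentrated DP ($\rho$-zCDP), listed in Table~\ref{tab:results}. There, as here, the $1/\eps$ dependence is for strict streams.

Our bounds imply both formal results over their whole range of parameters. The first assumes $\rho=O(\log^4T)$, and then $1+\log^{1.5}T/\sqrt\rho=O(\log^2T/\sqrt\rho)$. The second makes sense only for $\rho=O(\log^5T)$, because $\alpha\ge1$, and then $1+\log^3T/\rho=O(\log^{10}T/\rho^2)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Source & Multiplicative error & Additive error & Space & Streams\\
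\hline
\cite[Section 3]{ACS26} & $O(\log^2T/\sqrt\rho)$ & $O(\log^2T/\sqrt\rho)$ & $O(\log n\log^2T)$ & Strict\\
\hline
Theorem~\ref{thm:strict} & $O(1+\log^{1.5}T/\sqrt\rho)$ & $1$ & $O(\log n\log^2T)$ & Strict\\
\hline
\cite[Section 4]{ACS26} & $O(\log^{10}T/\rho^2)$ & $O(\log^{10}T/\rho^2)$ & $\poly(T)$ & General\\
\hline
Theorem~\ref{thm:general} & $O(1+\log^{3}T/\rho)$ & $1$ & $O(\log n\log^2T)$ & General\\
\hline
\end{tabular}
\caption{Bounds for continual distinct elements under event-level $\rho$-zCDP. A footnote in~\cite{ACS26} observes that the additive error in the first row can also be taken to be $1$.}
\label{tab:results}
\end{table}

\paragraph{Strict Turnstile Streams}
From the MinHash algorithm of~\cite{ACS26} we keep the geometric buckets, the private counters, and the use of independent repetitions. We remove the threshold, and with it the bound on the maximum noise, the conditioning on that bound, and the restriction on $\rho$. The noise and the hashing can then be handled together, by one application of Chebyshev's inequality (Lemma~\ref{lem:strict}). The error now depends on the standard deviation of the noise and not on its maximum, which saves a factor of $\sqrt{\log T}$.

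\paragraph{General Turnstile Streams}
To handle negative frequencies, \cite{ACS26} design a second algorithm. It stores hashed copies of the frequency vector at every scale and takes coordinate-wise medians, and its analysis rests on the Erd\H{o}s--Littlewood--Offord inequality. We need none of this. We change the statistic whose sign is read, compute its variance, and reuse the rest of the first proof.

\subsection{Prior Work}

\paragraph{Continual Distinct Elements}
The turnstile problem was introduced in~\cite{JKRSS23}. Later work refined its instance-dependent error bounds~\cite{HSS24,AJS26} and reduced the space~\cite{CEM25}, with worst-case additive error still polynomial in $T$. Without deletions, $1+\eta$ multiplicative and polylogarithmic additive error is possible~\cite{EMM23}. The recent black-box framework of~\cite{GTZ26} also achieves this, but it needs the statistic to be monotone in time. We know of no proof of polylogarithmic error for turnstile streams other than those in~\cite{ACS26}.

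\paragraph{Sketching Techniques}
Geometric buckets are due to Flajolet and Martin~\cite{FM85}. Their analysis under pairwise independence and the random-sign sketch used in Section~\ref{sec:general} are due to Alon, Matias, and Szegedy~\cite{AMS99}. Our voting rule is close in spirit to the private sketch of Pagh and Stausholm~\cite{PS21}, which estimates the size of a set, in a single release, from the fraction of ones among noisy bits at each sampling rate. Treating the privacy noise inside the amplification step, without bounding its maximum, is an idea used by Pagh and Thorup~\cite{PT22} for CountSketch. Products of independently noised sketches are used for private join size estimation by Pagh and Sejer~\cite{PS26}.

\subsection{Open Problems}

\paragraph{Constant multiplicative error.}
We do not resolve the question of~\cite{ACS26} of whether error $(O(1),\polylog T)$ is possible. Like a threshold, a sign does not separate one frequent item from many rare ones.

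\paragraph{The cost of negative frequencies.}
Our bound for general streams is the square of our bound for strict streams. Is this loss necessary in polylogarithmic space?

\section{Preliminaries and Notation}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. The failure probability is $\gamma=T^{-c}$, where $T\ge2$ and $c>0$ is any fixed constant.

\subsection{Data Streams}

Our model is that of~\cite{ACS26}. The stream is fixed independently of the algorithm's coins, and $n\le\poly(T)$. Space is counted in words of $\Omega(\log T)$ bits, and a Gaussian sample occupies $O(1)$ words. By padding the universe we take $n=2^K$ for an integer $K\ge1$.

\subsection{Differential Privacy}

Two streams are (event-level) \emph{neighbors} if they differ in one update. Let $P$ and $Q$ be the distributions of an algorithm's entire output sequence on two neighbors. The algorithm is \emph{$(\eps,\delta)$-DP} if always $P(E)\le e^\eps Q(E)+\delta$ for all events $E$. It is \emph{$\rho$-zCDP} if, for every $\zeta>1$, the R\'enyi divergence of order $\zeta$ of $P$ from $Q$ is always at most $\rho\zeta$.

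\begin{lemma}[Properties of zCDP~\cite{BS16}]\label{lem:zcdp}\leavevmode
\begin{enumerate}
\item[(a)] If a vector-valued function changes by at most $\Gamma$ in Euclidean norm between neighbors, then releasing it with independent $\mathcal N(0,\Gamma^2/(2\rho))$ noise in each coordinate is $\rho$-zCDP.
\item[(b)] Post-processing preserves $\rho$-zCDP. So does choosing among $\rho$-zCDP algorithms at random, independently of the data.
\item[(c)] $\rho$-zCDP implies $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP for all $\delta\in(0,1)$.
\end{enumerate}
\end{lemma}

By (c), Theorem~\ref{thm:intro} follows from Theorems~\ref{thm:strict} and~\ref{thm:general} with $\rho=\eps^2/(9\ln(e/\delta))$.

Like~\cite{ACS26}, we obtain privacy from the binary tree mechanism. We recall its standard proof, since we need the distribution of its noise in place of the usual bound on the maximum error. Let $L=\lfloor\log T\rfloor+1$.

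\begin{theorem}[Binary Tree Mechanism~\cite{DNPR10,CSS11}, Gaussian form]\label{thm:tree}
Let $A$ be a $d\times n$ matrix whose columns have squared Euclidean norm at most $\Delta$. There is a $\rho$-zCDP algorithm that outputs $Ax_t+z_t$ at each time $t$, using $O(dL)$ words besides the description of $A$. The noise does not depend on the stream or on the entries of $A$. For each $t$, the coordinates of $z_t$ are independent centered Gaussians of variance at most
\[
\sigma^2=2\Delta L^2/\rho .
\]
\end{theorem}

\begin{proof}
For each dyadic interval $I\subseteq[T]$, take the change in $Ax_t$ during $I$ and add independent $\mathcal N(0,2\Delta L/\rho)$ noise to each coordinate. Replacing one update moves at most $L$ of these vectors, each by at most $2\sqrt\Delta$. So together they are $\rho$-zCDP, by Lemma~\ref{lem:zcdp}(a) with $\Gamma^2=4\Delta L$. The binary expansion of $t$ splits $[t]$ into at most $L$ dyadic intervals, and the output is the sum of their noisy vectors. Each interval is used only at consecutive times, so it suffices to store $Ax_t$ and the noise of the intervals currently in use.
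\end{proof}

\subsection{Other Preliminaries}

A random polynomial of degree less than $\ell$ over the field of order $n$ gives an $\ell$-wise independent hash function $[n]\to[n]$ with uniform values, stored in $O(\ell)$ words~\cite{WC81}. One bit of its output gives $\ell$-wise independent uniform signs. We need only $\ell=2$ and $\ell=4$.

We use Hoeffding's inequality in the following form. The average of $m$ independent $\{0,1\}$-valued random variables exceeds its mean by $1/8$ or more with probability at most $e^{-m/32}$. The same bound holds for falling below the mean by $1/8$ or more.

\section{Continual Distinct Elements via Sign Voting}\label{sec:strict}

A bucket at level $k$ receives each item with probability $2^{-k}$. If $2^k$ is well above $D_t$, most such buckets are empty, and about half of their noisy counters are positive. If $2^k$ is well below $D_t/\sigma$, the counts outweigh the noise, and nearly all of the counters are positive. We report the last level at which three quarters are positive.

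\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\begin{algo}[Sign Estimator]\label{alg:sign}\leavevmode\\
\textbf{Input:} $\rho$, $T$, $n=2^K$, and the failure probability $\gamma$.
\begin{enumerate}
\item Let $m=\lceil32\ln(KT/\gamma)\rceil$. Independently draw pairwise independent hash functions $h_1,\ldots,h_m:[n]\to[n]$. For $j\in[m]$ and $k\in[K]$, define the bucket
\[
B_{j,k}=\{a\in[n]: n/2^k<h_j(a)\le n/2^{k-1}\}.
\]
\item Using one instance of Theorem~\ref{thm:tree} with $\Delta=m$, obtain at each time $t$ the noisy counts
\[
W_{j,k}=\sum_{a\in B_{j,k}}x_t[a]+Z_{j,k}\qquad(j\in[m],\ k\in[K]).
\]
\item Level $k$ \emph{passes} at time $t$ if $W_{j,k}>0$ for at least $3m/4$ indices $j$.\\
\textbf{Output:} $\hat D_t=2^k$ for the largest passing level $k$, or $\hat D_t=1$ if no level passes.
\end{enumerate}
\end{algo}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:strict}
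For every $\rho>0$, Algorithm~\ref{alg:sign} satisfies $\rho$-zCDP and runs in $O(\log n\cdot\log^2T)$ words. On any strict turnstile stream, it has error $\big(O(1+\log^{1.5}T/\sqrt\rho),\,1\big)$ with probability at least $1-\gamma$.
\end{theorem}

The proof needs one fact about a single bucket. Below, $\sigma$ is as in Theorem~\ref{thm:tree}.

\begin{lemma}\label{lem:strict}
Fix a strict turnstile stream and indices $t,j,k$. Let $\mu=D_t/2^k$ and $\lambda=8+3\sigma$. Then
\begin{equation}\label{eq:gap}
\Pr[W_{j,k}>0]\le\tfrac58\ \text{ if }\mu\le\tfrac18,
\qquad\qquad
\Pr[W_{j,k}>0]\ge\tfrac78\ \text{ if }\mu\ge\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Drop the subscripts $j,k$, and let $N$ be the number of $a\in B$ with $x_t[a]\ne0$. Then $\E N=\mu$, and $\Var N\le\mu$ by pairwise independence. If $W>0$, then $N\ge1$ or $Z>0$. So for $\mu\le1/8$,
\[
\Pr[W>0]\le\mu+\tfrac12\le\tfrac58 .
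\]
In a strict stream every non-zero frequency is at least $1$, so $W\ge N+Z$. For $\mu\ge\lambda$ we have $\mu(\mu-8)\ge9\sigma^2$. As $N$ and $Z$ are independent, Chebyshev's inequality gives
\[
\Pr[W\le0]\le\Pr[N+Z\le0]\le\frac{\mu+\sigma^2}{\mu^2}\le\frac18 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Note that $m=O(\log T)$.

\medskip\noindent\textbf{Privacy}\quad
For each $j$, the buckets $B_{j,1},\ldots,B_{j,K}$ are disjoint. So for any choice of hash functions, the matrix $A$ whose rows are the indicator vectors of the buckets has at most $m$ ones per column. Theorem~\ref{thm:tree} and Lemma~\ref{lem:zcdp}(b) give $\rho$-zCDP.

\medskip\noindent\textbf{Error}\quad
For fixed $t$ and $k$, the variables $W_{1,k},\ldots,W_{m,k}$ are independent. Apply \eqref{eq:gap}, Hoeffding's inequality, and a union bound over $t$ and $k$. Except with probability $KTe^{-m/32}\le\gamma$, at all times $t$,
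\[
\text{no level with }2^k\ge8D_t\text{ passes,}\qquad\text{and every level with }2^k\le D_t/\lambda\text{ passes.}
\]
The first statement gives $\hat D_t\le8D_t+1$. If $D_t\ge2\lambda$, the second applies to $k=\lfloor\log(D_t/\lambda)\rfloor\in[K]$ and gives $\hat D_t\ge D_t/(2\lambda)$. If $D_t<2\lambda$, that bound holds because $\hat D_t\ge1$. Hence the error is $(16\lambda,1)$, and $\lambda=8+3L\sqrt{2m/\rho}=O(1+\log^{1.5}T/\sqrt\rho)$.

\medskip\noindent\textbf{Space}\quad
The hash functions take $O(m)$ words, and the counters take $O(mKL)=O(\log n\cdot\log^2T)$.
\end{proof}

\section{General Turnstile Streams via Paired Counters}\label{sec:general}

When frequencies may be negative, the count of a crowded bucket can cancel to zero. The sum of its squared frequencies cannot, and this sum can be estimated by squaring a random-sign sketch~\cite{AMS99}. Squaring a noisy counter would always give a positive number, so we instead multiply two copies of the counter that carry independent noise. On an empty bucket, the sign of the result is again a fair coin.

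\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\begin{algo}[Paired Sign Estimator]\label{alg:paired}
Run Algorithm~\ref{alg:sign} with Step 2 replaced by the following.
\begin{enumerate}
\item[$2'$.] At the start, independently draw $4$-wise independent functions $g_{i,j}:[n]\to\{-1,1\}$ for $i\in[80]$ and $j\in[m]$. Using one instance of Theorem~\ref{thm:tree} with $\Delta=160m$, track two copies of each sum
\[
X_{i,j,k}=\sum_{a\in B_{j,k}}g_{i,j}(a)\,x_t[a].
\]
With $Z_{i,j,k}$ and $Z'_{i,j,k}$ denoting the noise on the two copies at time $t$, set
\[
W_{j,k}=\sum_{i=1}^{80}(X_{i,j,k}+Z_{i,j,k})(X_{i,j,k}+Z'_{i,j,k}).
\]
\end{enumerate}
\end{algo}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:general}
For every $\rho>0$, Algorithm~\ref{alg:paired} satisfies $\rho$-zCDP and runs in $O(\log n\cdot\log^2T)$ words. On any general turnstile stream, it has error $\big(O(1+\log^3T/\rho),\,1\big)$ with probability at least $1-\gamma$.
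\end{theorem}

\begin{lemma}\label{lem:general}
On any stream and for all $t,j,k$, Algorithm~\ref{alg:paired} satisfies \eqref{eq:gap} with $\mu=D_t/2^k$ and $\lambda=64+2\sigma^2$.
\end{lemma}

\begin{proof}
Drop the subscripts $j,k$ and define $N$ as before. If $N=0$, then $W$ equals $\sum_iZ_iZ_i'$, which is symmetric about zero. So again $\Pr[W>0]\le\mu+\frac12$, which proves the first half of \eqref{eq:gap}.

Now let $\mu\ge\lambda$. By Chebyshev's inequality, $\Pr[N<\mu/2]\le4/\mu\le1/16$. Condition on any $h_j$ for which $N\ge\mu/2$, and let $v=\sum_{a\in B}x_t[a]^2$. Frequencies are integers, so $v\ge N>\sigma^2$. By $4$-wise independence,
\[
\E X_i^2=v,\qquad \E X_i^4=3v^2-2\sum_{a\in B}x_t[a]^4\le3v^2 .
\]
The $80$ terms of $W$ are now independent. Averaging first over the noise, we see that each has mean $v$ and second moment at most
\[
\E\big[(X_i^2+\sigma^2)^2\big]\le3v^2+2v\sigma^2+\sigma^4\le6v^2 .
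\]
Each term thus has variance at most $5v^2$, and Chebyshev's inequality bounds the conditional probability of $W\le0$ by $80\cdot5v^2/(80v)^2=1/16$. In total, $\Pr[W\le0]\le1/16+1/16=1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The matrix $A$ now has $160mK$ rows and is described by $O(m)$ words. Each column has at most $160m$ non-zero entries, all equal to $\pm1$. Privacy and the space bound follow as before. The error analysis for Theorem~\ref{thm:strict} used only \eqref{eq:gap} and the independence of $W_{1,k},\ldots,W_{m,k}$, and both still hold. So with probability at least $1-\gamma$ the error is $(16\lambda,1)$, where now $\lambda=64+640mL^2/\rho=O(1+\log^3T/\rho)$.
\end{proof}

\begin{thebibliography}{DNPR10}

\bibitem[ACS26]{ACS26}
A.~Aamand, J.~Y.~Chen, and S.~Silwal.
Skirting additive error barriers for private turnstile streams.
In \emph{ICLR}, 2026. arXiv:2602.10360.

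\bibitem[AJS26]{AJS26}
J.~D.~Andersson, P.~Jain, and S.~Sivakumar.
Improved accuracy for private continual cardinality estimation in fully dynamic streams via matrix factorization.
arXiv:2601.02257, 2026.

\bibitem[AMS99]{AMS99}
N.~Alon, Y.~Matias, and M.~Szegedy.
The space complexity of approximating the frequency moments.
\emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem[BS16]{BS16}
M.~Bun and T.~Steinke.
Concentrated differential privacy: Simplifications, extensions, and lower bounds.
In \emph{TCC}, 2016.

\bibitem[CEM+25]{CEM25}
R.~Cummings, A.~Epasto, J.~Mao, T.~Mukherjee, T.~Ou, and P.~Zhong.
Differentially private space-efficient algorithms for counting distinct elements in the turnstile model.
In \emph{ICML}, 2025.

\bibitem[CSS11]{CSS11}
T.-H.~H.~Chan, E.~Shi, and D.~Song.
Private and continual release of statistics.
\emph{ACM Trans. Inf. Syst. Secur.}, 14(3):26:1--26:24, 2011.

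\bibitem[DNPR10]{DNPR10}
C.~Dwork, M.~Naor, T.~Pitassi, and G.~N.~Rothblum.
Differential privacy under continual observation.
In \emph{STOC}, 2010.

\bibitem[EMM+23]{EMM23}
A.~Epasto, J.~Mao, A.~Mu\~noz Medina, V.~Mirrokni, S.~Vassilvitskii, and P.~Zhong.
Differentially private continual releases of streaming frequency moment estimations.
In \emph{ITCS}, 2023.

\bibitem[FM85]{FM85}
P.~Flajolet and G.~N.~Martin.
Probabilistic counting algorithms for data base applications.
\emph{J. Comput. Syst. Sci.}, 31(2):182--209, 1985.

\bibitem[GTZ26]{GTZ26}
N.~Gogate, K.~Tomashevsky, and S.~Zhou.
A simple black-box framework for differentially private continual release on data streams.
arXiv:2611.39229, 2026.

\bibitem[HSS24]{HSS24}
M.~Henzinger, A.~R.~Sricharan, and T.~A.~Steiner.
Private counting of distinct elements in the turnstile model and extensions.
In \emph{APPROX/RANDOM}, 2024.

\bibitem[JKR+23]{JKRSS23}
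P.~Jain, I.~Kalemaj, S.~Raskhodnikova, S.~Sivakumar, and A.~Smith.
Counting distinct elements in the turnstile model with differential privacy under continual observation.
In \emph{NeurIPS}, 2023.

\bibitem[PS21]{PS21}
R.~Pagh and N.~M.~Stausholm.
Efficient differentially private $F_0$ linear sketching.
In \emph{ICDT}, 2021. arXiv:2001.11932.

\bibitem[PS26]{PS26}
R.~Pagh and S.~Sejer.
A fast Gaussian mechanism under continual observation, with applications.
arXiv:2606.11760, 2026.

\bibitem[PT22]{PT22}
R.~Pagh and M.~Thorup.
Improved utility analysis of private CountSketch.
In \emph{NeurIPS}, 2022.

\bibitem[WC81]{WC81}
M.~N.~Wegman and J.~L.~Carter.
New hash functions and their use in authentication and set equality.
\emph{J. Comput. Syst. Sci.}, 22(3):265--279, 1981.

\end{thebibliography}

\end{document}
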